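\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thm}{Quillen's Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\simpA}{\mathcal{S}\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\hom}{\mathrm{Hom}}

\begin{document}

\title{Change of base point for simplicial objects\\ in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Van der Linden's theorem that, for simplicial objects in a semi-abelian category with enough projectives, Quillen's weak equivalences are the homology isomorphisms. It rests on the identities $a-a=0$ and $(a-b)+b=a$. They identify homology with homotopy at the base point zero, and they make homotopy at any other base point a natural retract of homotopy at zero.

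\smallskip
\noindent\emph{Keywords: semi-abelian category, simplicial object, weak equivalence}
\end{abstract}

\section*{Introduction}

The homotopy groups of a simplicial group are the homology groups of its Moore complex~\cite{Moore}. Both sides of this statement make sense more generally. In a semi-abelian category~\cite{JMT}, Everaert and Van der Linden~\cite{EVdL} use the Moore complex to attach homology objects $H_nA$ to a simplicial object~$A$. On the side of homotopy, one considers the simplicial sets $\hom(P,A)$, where $P$ is projective with respect to regular epimorphisms. A morphism $f$ in the category $\simpA$ of simplicial objects of $\Ac$ is called a \emph{weak equivalence}, or a \emph{fibration}, when $\hom(P,f)$ is a weak equivalence, or a Kan fibration, of simplicial sets for all such~$P$.

\begin{thm}\cite[II.4, Theorem 4]{Quillen}
Suppose that $\Ac$ has finite limits, finite colimits and enough projectives, and that $\hom(P,A)$ is a Kan complex for every projective $P$ and every $A$ in $\simpA$. Then these weak equivalences and fibrations belong to a closed simplicial model structure on $\simpA$.
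\end{thm}

Van der Linden~\cite[Theorem 5.5]{VdL} proved that when $\Ac$ is semi-abelian, the weak equivalences are exactly the \emph{homology isomorphisms}, the morphisms $f$ for which all $H_nf$ are invertible; see also~\cite[Chapter 7]{Thesis}. The difficulty is that homology only sees the base point $0$ of $\hom(P,A)$, whereas a weak equivalence has to be tested at every base point. For groups one translates, but in general $\hom(P,A)$ is not a simplicial group. The proof in~\cite{VdL}, the only one we know of, uses the model structure to replace a homology isomorphism by a fibration. It then obtains a lifting property for this fibration from the long exact homology sequence and two inductions on dimension, involving objects of cycles and regular pushouts.

Our purpose is to show that all of these steps can be dropped, because translation still works as long as the projective object is allowed to change. For each $P$ there is a projective $Q$ such that, for any base point $x$, the pointed simplicial set $(\hom(P,A),x)$ is a retract of $(\hom(Q,A),0)$, naturally in $(A,x)$. Since a retract of a bijection is a bijection, the theorem follows. We use no result of~\cite{VdL}. Quillen's Theorem enters only at the very end, where the result is restated in terms of model categories.

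The operations which give the retraction are not new. They are the terms by which Bourn and G.~Janelidze~\cite{BJ} characterize protomodular varieties, in a categorical form close to the approximate subtractions and difference terms of Bourn and Z.~Janelidze~\cite{BZJ1,BZJ2}. Culot, Renaud and Van der Linden~\cite{CRVdL} apply approximate subtractions to chain homotopies. Borceux and Clementino~\cite{BC} replace translations by retractions in the same way when studying topological semi-abelian algebras. What we contribute is the observation that this device, applied to $\hom(P,A)$, proves the whole comparison theorem. The known auxiliary results in Sections~\ref{Sec-Fibrant} and~\ref{Sec-Homology} are included with proofs.

\section{Differences and sums}\label{Sec-Operations}

In this section we construct the two operations on which everything depends.

Throughout, $\Ac$ is a semi-abelian category with enough projectives. Thus $\Ac$ is pointed and Barr exact, has binary coproducts and satisfies the Short Five Lemma, and every object is a regular quotient of a projective one. We use two standard facts~\cite{JMT,BB}: $\Ac$ has finite colimits, and the direct image of a kernel along a regular epimorphism is a kernel. We write $[a,b]\colon X\sqcup Y\to T$ for the morphism with components $a$ and $b$, and $\iota_1$, $\iota_2$ for the coproduct inclusions.

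\begin{lemma}\label{Lem-Operations}
For every projective $P$ there are a projective $Q$ and operations
\begin{align*}
\hom(P,X)\times\hom(P,X)&\to\hom(Q,X), & (a,b)&\mapsto a-b,\\
\hom(Q,X)\times\hom(P,X)&\to\hom(P,X), & (u,b)&\mapsto u+b,
\end{align*}
natural in the object $X$, such that
\[
a-a=0\qquad\text{and}\qquad (a-b)+b=a.
\]
In particular $0+b=b$, and $a-b=0$ if and only if $a=b$.
\end{lemma}
\begin{proof}
Let $D$ be the kernel of the codiagonal $\nabla\colon P\sqcup P\to P$. Choose a regular epimorphism $Q\to D$ with $Q$ projective, and let $d\colon Q\to P\sqcup P$ be the composite. The image $I$ of $[d,\iota_2]\colon Q\sqcup P\to P\sqcup P$ contains both the kernel $D$ and the section $\iota_2$ of $\nabla$. So $\nabla$ restricts to a split epimorphism $I\to P$ with kernel $D$, and $I=P\sqcup P$ by the Short Five Lemma. Since $P$ is projective, there is now an $s\colon P\to Q\sqcup P$ with $[d,\iota_2]s=\iota_1$. Put
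\[
a-b=[a,b]d,\qquad u+b=[u,b]s.
\]
Both operations commute with composition on the left, which is naturality. Moreover, $a-a=a\nabla d=0$ and $(a-b)+b=[a,b][d,\iota_2]s=a$. Finally, $0+b=(b-b)+b=b$, so $a-b=0$ gives $a=0+b=b$.
\end{proof}

For groups and $P=\Z$, one should think of $Q=\Z$, $a-b=ab^{-1}$ and $u+b=ub$. From now on, whenever a projective $P$ is given, we fix $Q$ and the two operations as in the lemma. By naturality, they commute with the faces $\del_i$ and degeneracies $\sigma_i$ of any simplicial object, and with any simplicial morphism.

\section{Simplicial objects are fibrant}\label{Sec-Fibrant}

Here we check that the combinatorial description of homotopy groups applies to $\hom(P,A)$, and we identify the fibrations.

For $n\geq 1$ and $0\leq k\leq n$, an \emph{$(n,k)$-horn} of $A$ is a family of morphisms $x_i\colon X\to A_{n-1}$, where $0\leq i\leq n$ and $i\neq k$, with $\del_ix_j=\del_{j-1}x_i$ for $i<j$. The next result is well known, and holds in the wider setting of regular Mal'tsev categories~\cite{CKP}. The proof is Moore's argument for groups~\cite{Moore}.

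\begin{lemma}\label{Lem-Kan}
For $P$ projective and $A$ in $\simpA$, $\hom(P,A)$ is a Kan complex.
\end{lemma}
\begin{proof}
The operation $t(a,b,c)=(a-b)+c$ commutes with faces and satisfies $t(a,b,b)=a$ and $t(b,b,c)=c$. Given an $(n,k)$-horn $(x_i)$ with domain $P$, start from $y=0\colon P\to A_n$ and correct its faces in the order $r=0,\dots,k-1,n,\dots,k+1$. At step $r$, put $j=r$ if $r<k$ and $j=r-1$ if $r>k$, and replace $y$ by
\[
y'=t(y,\sigma_j\del_ry,\sigma_jx_r).
\]
Then $\del_ry'=t(\del_ry,\del_ry,x_r)=x_r$. An index $i$ treated earlier satisfies $\del_iy=x_i$, and either $i<j$ or $i>j+1=r$. The simplicial and horn identities show that $\del_i\sigma_j\del_ry$ and $\del_i\sigma_jx_r$ are both equal to $\sigma_{j-1}\del_{r-1}x_i$ in the first case, and both equal to $\sigma_j\del_rx_i$ in the second. Hence $\del_iy'=\del_iy=x_i$. After the last step, $y$ fills the horn.
\end{proof}

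Following~\cite{CKP,EVdL}, call $f\colon A\to B$ in $\simpA$ a \emph{Kan fibration} when it has this property: given an $(n,k)$-horn $(x_i)$ of $A$ and $b\colon X\to B_n$ with $\del_ib=fx_i$ for $i\neq k$, there are a regular epimorphism $p\colon Y\to X$ and $a\colon Y\to A_n$ with $fa=bp$ and $\del_ia=x_ip$ for $i\neq k$.

\begin{proposition}[{\cite[Proposition 1.1]{VdL}}]\label{Prop-Fibrations}
The fibrations of $\simpA$ are the Kan fibrations.
\end{proposition}
\begin{proof}
If $f$ is a fibration, take for $p$ any regular epimorphism with projective domain; the lifting property of $\hom(Y,f)$ provides $a$. If $f$ is a Kan fibration and $X$ is projective, then $p$ has a section, and composing $a$ with it solves the lifting problem for $\hom(X,f)$.
\end{proof}

\section{Homology is homotopy at zero}\label{Sec-Homology}

We now compute the homotopy groups of $\hom(P,A)$ at the base point $0$.

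Let $K$ be a Kan complex and $x$ a vertex, and write $x$ also for each of its degeneracies. For $n\geq 0$, the set $\pi_n(K,x)$ consists of the $n$-simplices all of whose faces are $x$ (there is no condition if $n=0$), modulo the equivalence relation for which $z\sim z'$ when some $(n+1)$-simplex $y$ has faces
\[
(\del_0y,\dots,\del_{n+1}y)=(x,\dots,x,z,z').
\]
A map of non-empty Kan complexes is a weak equivalence exactly when it induces bijections on $\pi_n$ for all $n\geq 0$ and all vertices $x$ of its domain; see~\cite{May}.

For $A$ in $\simpA$, the Moore chains and cycles are the subobjects
\[
N_nA=\bigcap_{i<n}\mathrm{Ker}\,\del_i\qquad\text{and}\qquad Z_nA=\bigcap_{i\leq n}\mathrm{Ker}\,\del_i
\]
of $A_n$, with $N_0A=Z_0A=A_0$. The last face $\del_{n+1}$ restricts to a morphism $N_{n+1}A\to Z_nA$, whose cokernel $q\colon Z_nA\to H_nA$ defines the \emph{homology} of $A$. We do not distinguish a morphism into $Z_nA$ from the corresponding morphism into $A_n$. The following lemma expresses that the Moore complex is proper~\cite[Theorem 3.6]{EVdL}.

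\begin{lemma}\label{Lem-Boundaries}
Let $Q$ be projective and $c\colon Q\to Z_nA$. Then $qc=0$ if and only if some $w\colon Q\to A_{n+1}$ has faces $(0,\dots,0,c)$.
\end{lemma}
\begin{proof}
The subobject $N_{n+1}A$ is the kernel of $(\del_0,\dots,\del_n)\colon A_{n+1}\to (A_n)^{n+1}$, and $\del_{n+1}$ is a split epimorphism. So the direct image $I=\del_{n+1}(N_{n+1}A)$ is the kernel of a morphism defined on $A_n$, hence also of its restriction to $Z_nA$. It is therefore the kernel of its own cokernel $q$. Since $Q$ is projective, $c$ factors through $I$ if and only if it lifts to $N_{n+1}A$.
\end{proof}

For $n\geq 1$ the next statement is~\cite[Proposition 5.4]{VdL}. Our proof is again the one for groups, and covers $n=0$ as well.

\begin{proposition}\label{Prop-Zero}
For $P$ projective and $n\geq 0$, the assignment $z\mapsto qz$ induces a bijection $\pi_n(\hom(P,A),0)\cong\hom(P,H_nA)$, natural in $A$.
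\end{proposition}
\begin{proof}
The $n$-simplices of $\hom(P,A)$ with zero faces are the morphisms $P\to Z_nA$. Let $z$ and $z'$ be two of them. The simplex $\sigma_nz$ has faces $(0,\dots,0,z,z)$. Consequently:
\begin{itemize}
\item if $y\colon P\to A_{n+1}$ has faces $(0,\dots,0,z,z')$, then $y-\sigma_nz$ has faces $(0,\dots,0,0,z'-z)$;
\item if $w\colon Q\to A_{n+1}$ has faces $(0,\dots,0,0,z'-z)$, then $w+\sigma_nz$ has faces $(0,\dots,0,z,z')$.
\end{itemize}
By Lemmas~\ref{Lem-Boundaries} and~\ref{Lem-Operations}, this gives
\[
z\sim z'\iff q(z'-z)=0\iff qz'-qz=0\iff qz'=qz.
\]
So the map is well defined and injective. It is surjective because $P$ is projective and $q$ is a regular epimorphism, and it is natural because $q$ is.
\end{proof}

\section{One base point is enough}\label{Sec-Main}

It remains to pass from $0$ to an arbitrary base point.

\begin{theorem}\label{Thm-Main}
Let $\Ac$ be a semi-abelian category with enough projectives. A morphism $f\colon A\to B$ of $\simpA$ is a weak equivalence if and only if it is a homology isomorphism.
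\end{theorem}
\begin{proof}
Let $f$ be a weak equivalence and $n\geq 0$. By Proposition~\ref{Prop-Zero}, $\hom(P,H_nf)$ is bijective for every projective $P$. Surjectivity, applied to a regular epimorphism $P\to H_nB$, shows that $H_nf$ is a regular epimorphism. Injectivity shows that it is a monomorphism, since every object is a quotient of a projective one. So $H_nf$ is invertible.

Conversely, let $f$ be a homology isomorphism, $P$ a projective object and $x\colon P\to A_0$ a vertex of $\hom(P,A)$. Subtracting and adding the degeneracies of $x$ and of $fx$ gives a diagram of pointed simplicial sets
\[
\xymatrix@C=3.5em{
(\hom(P,A),x) \ar[r]^-{(\cdot)-x} \ar[d]_-{\hom(P,f)} & (\hom(Q,A),0) \ar[r]^-{(\cdot)+x} \ar[d]^-{\hom(Q,f)} & (\hom(P,A),x) \ar[d]^-{\hom(P,f)}\\
(\hom(P,B),fx) \ar[r]_-{(\cdot)-fx} & (\hom(Q,B),0) \ar[r]_-{(\cdot)+fx} & (\hom(P,B),fx).}
\]
Indeed, naturality of the operations makes the horizontal maps simplicial and the squares commutative, and base points are preserved since $b-b=0$ and $0+b=b$. Both rows compose to the identity, since $(a-b)+b=a$. Now apply $\pi_n$, for any $n\geq 0$. The middle vertical map becomes $\hom(Q,H_nf)$ by Proposition~\ref{Prop-Zero}, and this is a bijection. The outer vertical map becomes a retract of it, hence a bijection too. Thus $\hom(P,f)$ is a weak equivalence.
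\end{proof}

\begin{remark}
The lifting property from which the theorem is deduced in~\cite{VdL} now comes as a consequence. If $f$ is a Kan fibration and a homology isomorphism, then each $\hom(P,f)$ is a trivial fibration of simplicial sets. It therefore has the right lifting property for all inclusions $\del\Delta^n\subset\Delta^n$.
\end{remark}

By Lemma~\ref{Lem-Kan}, Quillen's Theorem applies to $\Ac$. Proposition~\ref{Prop-Fibrations} and Theorem~\ref{Thm-Main} describe the resulting structure, and we recover~\cite[Theorem 5.6]{VdL}:

\begin{theorem}
For any semi-abelian category $\Ac$ with enough projectives, the homology isomorphisms and the Kan fibrations are the weak equivalences and the fibrations of a model structure on $\simpA$.\hfill\qed
\end{theorem}

\end{document}
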